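# A short proof of the game characterization of semiselective coideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Prisco, Mijares and Uzcátegui proved that a coideal $\mathcal H$ is semiselective if and only if the $\mathcal H$-Ramsey sets are exactly the sets whose Kastanas games are all determined. We give a short proof from the definitions. One lemma handles both players. It is proved by taking lexicographically least positions and diagonalizing twice.

## 1. The theorem

We work in ZFC. Write $[A]^\omega$ for the set of infinite subsets of $A\subseteq\mathbb N$. The letters $a,s,t$ denote finite subsets of $\mathbb N$. Let $A/s$ be the set of elements of $A$ greater than every element of $s$, so that $A/\emptyset=A$, and let $A/n=A/\{n\}$. Put
$$\langle a,A\rangle=\{a\cup x: x\in[A/a]^\omega\}.$$

A *coideal* is a family $\mathcal H\subseteq[\mathbb N]^\omega$, closed under supersets, such that $A\cup B\in\mathcal H$ implies $A\in\mathcal H$ or $B\in\mathcal H$. Call its members *positive* and all other subsets of $\mathbb N$ *null*. Finite sets are null, and removing a null set from a positive set leaves a positive set.

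A family $\mathcal D\subseteq\mathcal H$ is *dense* if every positive set has a subset in $\mathcal D$. It is *open* if it contains all positive subsets of its members. The coideal is *semiselective* (Farah [4]) if, for all dense open families $\mathcal D_0,\mathcal D_1,\dots$ and every positive $A$, there is a positive $E\subseteq A$ with $E/n\in\mathcal D_n$ for all $n\in E$.

A set $\mathcal X\subseteq[\mathbb N]^\omega$ is *$\mathcal H$-Ramsey* if for every $a$ and every positive $A$ there is a positive $E\subseteq A$ such that $\langle a,E\rangle$ is contained in $\mathcal X$ or disjoint from it. (In [3] the stem $a$ is included in the sets $A$ and $E$. Passing to $a\cup A$ and $a\cup(E/a)$ shows that the definitions agree.)

For positive $A$, the *Kastanas game* $G(a,A)$ is played as follows. Put $B_{-1}=A$. In round $k=0,1,\dots$:

- player I plays a positive set $A_k\subseteq B_{k-1}$;
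- player II plays an integer $n_k\in A_k/a$ and a positive set $B_k\subseteq A_k/n_k$.

A legal move always exists. The *outcome* is $a\cup\{n_0,n_1,\dots\}$. In the game $G(a,A,\mathcal X)$, player I wins if the outcome is in $\mathcal X$, and player II wins otherwise.

**Theorem** (Di Prisco–Mijares–Uzcátegui [3, Theorem 3.3]). *For a coideal $\mathcal H$, the following are equivalent.*

(i) *$\mathcal H$ is semiselective.*

(ii) *For every $\mathcal X\subseteq[\mathbb N]^\omega$, the set $\mathcal X$ is $\mathcal H$-Ramsey if and only if $G(a,A,\mathcal X)$ is determined for every finite $a$ and every $A\in\mathcal H$.*

### Previous work

Kastanas [6] proved (ii) for $\mathcal H=[\mathbb N]^\omega$, and Matet [7] proved it for selective coideals. Cano and Di Prisco [1] and Yung [8] later extended Kastanas's theorem in a different direction, to topological Ramsey spaces. Cano, Di Prisco and Hrušák [2] gave a new proof of the topological counterpart of the Theorem, which is due to Farah and Todorcevic. The only proof of the Theorem itself that I know of is the one in [3].

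The difficulty is to obtain a positive homogeneous set from a winning strategy. In a semiselective coideal, a decreasing sequence of positive sets need not have a positive diagonalization. So one cannot simply choose countably many positions of the game and then diagonalize their last moves.

For player I, the proof in [3] recursively builds a tree of maximal $\mathcal H$-disjoint families of moves and analyses it in four claims (Proposition 4.1). For player II, it proves a further diagonalization lemma (Lemma 4.6). It applies that lemma at every position of a simulated game, in order to turn a strategy for II into a strategy for I (Proposition 4.7).

### What is new

The contribution is a simpler proof of (i)$\Rightarrow$(ii), based on two changes.

1. **Least positions replace the tree of maximal disjoint families.** Given a positive set $E$, we take for each $s$ the lexicographically least position that produces $s$ and is compatible with $E$. These positions are defined independently of each other, and minimality makes them fit together into plays.
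2. **The reduction between the players is reversed.** A strategy for I becomes a strategy for II just by copying moves, so only II needs an argument.

Semiselectivity is applied twice in all. No forcing, Ramsey-type theorem or other outside result is used.

Some ingredients are borrowed. Choosing the least suitable partial play in a well-ordering is a device from the theory of stationary strategies in Banach–Mazur games (see Galvin and Telgársky [5]), and copying moves is standard in those games. Playing the set of bad integers as a move, as in Step 2 below, occurs in [3, Lemma 4.6], which is related to [7, Lemma 4.2]. The proof of (ii)$\Rightarrow$(i) is essentially that of [3].

## 2. The lemma

We use semiselectivity in the following standard form (see [2, Section 2]).

> $(*)$ If $\mathcal D_s$ is dense open for each finite $s$, then every positive set has a positive subset $E$ such that $E/s\in\mathcal D_s$ for all finite $s\subseteq E$.

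To obtain $(*)$, first shrink the given set to a member of $\mathcal D_\emptyset$. Then apply the definition to the families $\bigcap_{\max s=n}\mathcal D_s$. These are finite intersections of dense open families, so they are dense open.

**Lemma.** *Let $\mathcal H$ be semiselective and let $\tau$ be any strategy for II in $G(a,A)$. There is a positive $F\subseteq A$ such that every member of $\langle a,F\rangle$ is the outcome of a play in which II follows $\tau$.*

**Proof.** A *position* is a finite sequence $p=(A_0,\dots,A_{k-1})$ of legal moves of I against $\tau$. If the answers of $\tau$ are $(n_i,B_i)$ for $i<k$, call $\{n_0,\dots,n_{k-1}\}$ the *trace* of $p$, and put $B(p)=B_{k-1}$. The empty position has empty trace and $B(\emptyset)=A$. For nonempty $p$, let $p^-$ be $p$ without its last move.

Well-order $\mathcal H$, and order the positions of each fixed length lexicographically. This is a well-ordering, and $p\le q$ implies $p^-\le q^-$. For finite $s$ and positive $E$, let
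$$P(s,E)=\{p:\ p\text{ has trace }s\text{ and }B(p)\cap E\text{ is positive}\}.$$
All these positions have length $|s|$.

*Step 1: fixing the least positions.* Let
$$\mathcal D_s=\{E\in\mathcal H:\ P(s,E)=\emptyset\ \text{ or }\ E\subseteq B(\min P(s,E))\}.$$
Shrinking $E$ can only shrink $P(s,E)$. If $p=\min P(s,E)$, then shrinking $E$ to a positive subset of $E\cap B(p)$ keeps $p$ in $P(s,E)$, so $p$ remains least. Hence $\mathcal D_s$ is dense open.

By $(*)$, fix a positive $E\subseteq A/a$ with $E/s\in\mathcal D_s$ for all finite $s\subseteq E$. Call $s$ *live* if $s\subseteq E$ and $P(s,E)\ne\emptyset$, and in that case put $p_s=\min P(s,E)$. The empty set is live. Since $P(s,E/s)=P(s,E)$, we have
$$E/s\subseteq B(p_s)\quad\text{for every live }s.\tag{1}$$

*Step 2: the least positions fit together.* For live $s$, let $N_s$ be the set of $n\in E/s$ for which the following **fails**:
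$$s\cup\{n\}\text{ is live and }p_{s\cup\{n\}}\text{ extends }p_s.\tag{2}$$
We claim that $N_s$ is null.

Suppose not. By (1), $N_s$ is a legal move for I at $p_s$. Let $q$ be the resulting position. The strategy $\tau$ answers with some $n\in N_s$ and a positive set $B(q)\subseteq N_s\subseteq E$. Put $t=s\cup\{n\}$. Then $q\in P(t,E)$, so $t$ is live and $p_t\le q$. Therefore
$$p_t^-\le q^-=p_s.$$
But $p_t^-$ has trace $s$ and $B(p_t^-)\supseteq B(p_t)$, so $p_t^-\in P(s,E)$. By minimality, $p_t^-=p_s$. Thus $n$ satisfies (2), contradicting $n\in N_s$.

*Step 3: avoiding the null sets.* Put $N_s=\emptyset$ when $s$ is not live. For each $s$, the positive sets disjoint from $N_s$ form a dense open family. By $(*)$, there is a positive $F\subseteq E$ with $(F/s)\cap N_s=\emptyset$ for all finite $s\subseteq F$.

Let $x=\{n_0<n_1<\cdots\}\subseteq F$, and put $s_k=\{n_i:i<k\}$. Then $s_0$ is live, and $n_k\in(E/s_k)\setminus N_{s_k}$ for every $k$. By induction using (2), every $s_k$ is live and $p_{s_{k+1}}$ extends $p_{s_k}$. The union of these positions gives a play that follows $\tau$ and has outcome $a\cup x$. $\qquad\blacksquare$

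## 3. Proof of the Theorem

### (i) implies (ii)

Suppose first that $\mathcal X$ is $\mathcal H$-Ramsey, and fix $a$ and a positive $A$. If some positive $E\subseteq A$ has $\langle a,E\rangle\subseteq\mathcal X$, then I wins $G(a,A,\mathcal X)$ by opening with $E$. Otherwise, every opening move $A_0$ has a positive subset $E$ with $\langle a,E\rangle\cap\mathcal X=\emptyset$. Then II wins by answering with $n_0=\min(E/a)$ and $B_0=E/n_0$. In both cases the later moves do not matter. So the game is determined.

Now suppose that all the games for $\mathcal X$ are determined, and fix $a$ and a positive $A$. If II has a winning strategy in $G(a,A,\mathcal X)$, the Lemma gives a positive $F\subseteq A$ with $\langle a,F\rangle\cap\mathcal X=\emptyset$.

Otherwise I has a winning strategy $\sigma$, with first move $C\subseteq A$, say. We define a strategy $\tau$ for II in $G(a,C)$, using an auxiliary play of $G(a,A)$ in which I follows $\sigma$. When her opponent plays $A_k$, player II sets $n_k=\min(A_k/a)$ and makes the move $(n_k,A_k/n_k)$ in the auxiliary play. There $\sigma$ replies with a positive set $B_k\subseteq A_k/n_k$, and she answers $(n_k,B_k)$ in the real play.

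The auxiliary moves are legal, because $A_k$ is contained in the previous move of $\sigma$, which is $C$ if $k=0$ and $B_{k-1}$ otherwise. The two plays have the same outcome, so every outcome of $\tau$ lies in $\mathcal X$. The Lemma now gives a positive $F\subseteq C$ with $\langle a,F\rangle\subseteq\mathcal X$. Hence $\mathcal X$ is $\mathcal H$-Ramsey.

### (ii) implies (i)

Let $\mathcal D_0,\mathcal D_1,\dots$ be dense open. Let $\mathcal X$ be the set of all $x\in[\mathbb N]^\omega$ such that, for all but finitely many $n\in x$, the set $x/n$ is contained in a member of $\mathcal D_n$.

Player I wins every game $G(a,A,\mathcal X)$. He opens with $A$ and answers each move $(n_k,B_k)$ with a set $A_{k+1}\subseteq B_k$ belonging to $\mathcal D_{n_k}$. The outcome $x$ satisfies $x/n_k\subseteq A_{k+1}$ for all $k$, so $x\in\mathcal X$. By (ii), $\mathcal X$ is $\mathcal H$-Ramsey.

Given a positive $A$, take a positive $E\subseteq A$ such that $[E]^\omega$ is contained in $\mathcal X$ or disjoint from it. It cannot be disjoint from $\mathcal X$, since I wins $G(\emptyset,E,\mathcal X)$ and all outcomes of that game lie in $[E]^\omega$. Hence $E\in\mathcal X$.

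The sets $E/n$ are positive and the families $\mathcal D_n$ are open, so there is $m$ with $E/n\in\mathcal D_n$ for all $n\in E/m$. The positive set $F=E/m\subseteq A$ then satisfies $F/n=E/n\in\mathcal D_n$ for all $n\in F$. Thus $\mathcal H$ is semiselective. $\qquad\blacksquare$
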